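\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{enumerate}
\usepackage{geometry}
\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{example}[definition]{Example}
\numberwithin{definition}{section}

\title[Long cycles and closed trails]{Long Cycles in Cubic Graphs and Closed Trails through 4-Edge-Connected Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bondy conjectured that cyclically 4-edge-connected cubic graphs have cycles of linear length. This would follow from Thomassen's conjecture that 4-connected line graphs are hamiltonian, and it is an open problem how much of the converse holds.

We answer this exactly for the exponent form of Bondy's conjecture. Cyclically 4-edge-connected cubic graphs have shortness exponent 1 if and only if every 4-connected line graph has a cycle through all its vertices of degree at least 5, and if and only if every 4-edge-connected set of vertices in a graph lies on a closed trail. Moreover, if the exponent is 1 then there are always cycles of length $\Omega(n/\log n)$. We prove neither conjecture, and we do not prove that the two are equivalent.
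\end{abstract}
\maketitle

\section{Introduction}
Let $G$ be a finite graph. Parallel edges are allowed and loops are not. For $X\subseteq V(G)$ write $d(X)$ for the number of edges with exactly one end in $X$. We call $X$ and its complement the \textbf{sides} of this cut.

\begin{definition}
A cubic graph is \textbf{cyclically 4-edge-connected} if $d(X)\geq 4$ whenever both sides have at least two vertices.
\end{definition}

For 3-edge-connected cubic graphs this agrees with the usual definition, that no three edges separate two cycles. Let $c(G)$ be the length of a longest cycle of $G$. Bondy conjectured (see \cite{FJ}) that $c(G)\geq c_0|V(G)|$ for all cyclically 4-edge-connected cubic graphs, where $c_0>0$ is an absolute constant. Even the right power of $|V(G)|$ is unknown. The bound $c(G)=\Omega(|V(G)|^{0.8})$ holds for all 3-connected cubic graphs \cite{LYZ}, but in that larger class the power cannot be raised to $1-o(1)$ \cite{BS}.

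\begin{definition}
The \textbf{shortness exponent} \cite{GW} of an infinite class of graphs is
\[\liminf_{|V(G)|\to\infty}\frac{\log c(G)}{\log|V(G)|},\]
where $G$ runs over the class.
\end{definition}

Bondy's conjecture belongs to a well-studied group of problems surveyed in \cite{BRV}. At its centre is the conjecture of Thomassen \cite{Th} that every 4-connected line graph is hamiltonian. This is equivalent to the conjecture of Matthews and Sumner on claw-free graphs \cite{Ry}. It is also equivalent to the dominating cycle conjecture \cite{FJ}, and so it implies Bondy's conjecture with $c_0=3/4$. Kaiser and Vr\'ana \cite{KV} proved that 5-connected line graphs of minimum degree at least 6 are hamiltonian.

Less is known about passing from long cycles back to Hamilton cycles. Xiong and Ku\v{z}el \cite{XK} showed that Thomassen's conjecture would follow if 4-connected line graphs always had cycles through a $1-o(1)$ fraction of their vertices. The closest earlier work is by \v{C}ada, Chiba, Ozeki, Vr\'ana and Yoshimoto \cite{CCOVY}. They took up the question of whether Bondy's conjecture implies Thomassen's, and proved that it implies the case of minimum degree at least 5.

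We weaken the hypothesis of their theorem and strengthen its conclusion until the implication becomes an equivalence. The link between the two ends is the following notion.

\begin{definition}
A set $T\subseteq V(G)$ with $|T|\geq2$ is \textbf{4-edge-connected} if $d(X)\geq4$ whenever both sides meet $T$. The vertices of $T$ are called \textbf{terminals}. A \textbf{closed trail} is a connected subgraph, possibly a single vertex, in which every degree is even. It is a \textbf{$T$-trail} if it contains $T$.
\end{definition}

\begin{example}
If $T=V(G)$ is 4-edge-connected then there is a $T$-trail, by a theorem of Jaeger \cite{Ja}. The number 4 cannot be lowered to 3, since a closed trail through all vertices of the Petersen graph would be a Hamilton cycle.
\end{example}

Line graphs are always line graphs of simple graphs. Our main result is the following.

\begin{theorem}\label{thm main}
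The following statements are equivalent.
\begin{enumerate}[\upshape (A)]
\item Every 4-connected line graph has a cycle through all its vertices of degree at least 5.
\item For every graph $G$ and every 4-edge-connected set $T\subseteq V(G)$ there is a $T$-trail.
\item Every cyclically 4-edge-connected cubic graph with $k$ vertex-disjoint cycles has a cycle of length at least $k/20$.
\item There is a constant $c_1>0$ such that every cyclically 4-edge-connected cubic graph on $n$ vertices has a cycle of length at least $c_1n/\log n$.
\item The class of cyclically 4-edge-connected cubic graphs has shortness exponent 1.
\end{enumerate}
\end{theorem}

Bondy's conjecture implies (E), and (A) makes every 4-connected line graph of minimum degree at least 5 hamiltonian. Thus Theorem~\ref{thm main} contains the theorem of \cite{CCOVY}. The equivalence of (D) and (E) also gives an unconditional gap in the possible growth of $c(G)$.

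\begin{corollary}
Either $c(G)=\Omega(n/\log n)$ for all cyclically 4-edge-connected cubic graphs $G$ on $n$ vertices, or there is an $\alpha<1$ such that $c(G)\leq n^{\alpha}$ for infinitely many of them.
\end{corollary}

Our second result goes back from line graphs of minimum degree 5 to cubic graphs. A graph is \textbf{2-hamiltonian} if it is hamiltonian after the deletion of any set of at most two vertices. Such a graph must be 4-connected.

\begin{theorem}\label{thm five}
If every 4-connected line graph of minimum degree at least 5 is 2-hamiltonian, then {\upshape (A)--(E)} hold.
\end{theorem}

Note that the line graph of a cubic graph is 4-regular, so the hypothesis of Theorem~\ref{thm five} says nothing directly about the graphs in (C)--(E).

These results fall short of the equivalence of Bondy's and Thomassen's conjectures, because (A) says nothing about the vertices of degree 4. They also fall short of deriving Bondy's conjecture from (A), by a factor of $\log n$.

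\medskip

We begin with some basic operations on closed trails, and use them to put a counterexample to (B) in a normal form and to show that (A) and (B) are equivalent. Next we turn such a counterexample into a recursive family of cubic graphs without long cycles, so that (E) implies (B). We then prove that (B) implies (C), from which (D) and (E) follow quickly. Theorem~\ref{thm five} is proved last.

\section{Closed trails}
For a nonempty set $X\subseteq V(G)$ let $G/X$ be obtained by identifying the vertices of $X$ and deleting the resulting loops. We do not require $G[X]$ to be connected. The image in $G/X$ of a closed trail of $G$ is connected and has even degrees, so it is again a closed trail. Every cut of $G/X$ is a cut of $G$. We will use both facts without comment.

Closed trails are related to line graphs by the argument of Harary and Nash-Williams \cite{HNW}, which we need in the following form.

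\begin{lemma}\label{lem line}
Let $H$ be a simple graph.
\begin{enumerate}
\item If $F$ is a closed trail of $H$ with at least one edge, then $L(H)$ has a cycle through all the edges of $H$ which have an end in $F$.
\item If $e_1,\dots,e_s$ are the vertices of a cycle of $L(H)$, then some closed trail of $H$ contains an end of every $e_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first part, list the edges of $F$ along an Euler tour. Insert every other edge with an end in $F$ at one visit of the tour to that end.

For the second part, suppose the $e_i$ are listed in cyclic order, and let $v_i$ be the common end of $e_i$ and $e_{i+1}$. For each $i$, either $v_{i-1}=v_i$ or $e_i$ joins these two vertices. The vertices $v_i$ and the edges of the latter kind form the required closed trail.
\end{proof}

It is convenient to work in a class which contains both the cubic graphs of interest and the smallest counterexamples to (B).

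\begin{definition}
A graph is \textbf{normal} if all its degrees are 3 or 4, and $d(X)\geq4$ for every nonempty proper subset $X$ of its vertices, except when one side is a single vertex of degree 3.
\end{definition}

The normal cubic graphs are exactly the cyclically 4-edge-connected ones.

\begin{example}
The wheel $W_4$, which consists of a 4-cycle and a hub adjacent to all four of its vertices, is normal. Its hub is its only vertex of degree 4.
\end{example}

\begin{proposition}\label{prop normal}
If {\upshape (B)} is false, then there is a normal graph with at least three vertices of degree 4 in which no closed trail contains all the vertices of degree 4.
\end{proposition}

\begin{proof}
Let $(G,T)$ be a counterexample to (B). We first lower the degrees. For every $t\in T$ add a new vertex $t^*$, joined to $t$ by four parallel edges, and let $T^*$ be the set of new vertices. The set $T^*$ is 4-edge-connected.

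Now replace every old vertex $v$ as follows. If the edges at $v$ are $e_1,\dots,e_p$, take disjoint paths $P_1,\dots,P_p$, where $P_i$ has vertices $(i,1),\dots,(i,p)$. Attach $e_i$ to $(i,i)$, and join $(i,j)$ to $(j,i)$ by an edge whenever $i<j$. All these vertices have degree at most 3. A path which passed through $v$ on $e_i$ and $e_j$ can be routed through $P_i$, $P_j$ and the edge between them, and edge-disjoint paths remain edge-disjoint. By Menger's theorem $T^*$ is still 4-edge-connected. Contracting each replacement, together with the corresponding vertex of $T^*$ if there is one, would take a $T^*$-trail to a $T$-trail. So there is no $T^*$-trail.

We may therefore choose a counterexample $(G,T)$ in which terminals have degree 4 and all other vertices have degree at most 3, and subject to this with as few vertices as possible. A non-terminal with at most one neighbour lies on no path between terminals and could be deleted. A non-terminal of degree 2 with two neighbours could be suppressed. Hence every non-terminal has degree 3.

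Suppose $X$ is a nonempty proper set with $d(X)\leq 3$. One side contains no terminal, say $X$. Let $Y$ be the vertex set of a component of $G[X]$, so that $d(Y)\leq3$. A $T$-trail of $G/Y$ would use either no edge or two edges at the contracted vertex, and a path in $G[Y]$ would complete it to a $T$-trail of $G$. So $(G/Y,T)$ is a counterexample, and $|Y|=1$ by minimality. It follows that $d(X)=3|X|$, and so $|X|=1$. Thus $G$ is normal.

Finally, the union of two edge-disjoint paths between two terminals is a closed trail, so $|T|\geq3$.
\end{proof}

\begin{lemma}\label{lem two}
Let $v$ be a vertex of degree 4 in a normal graph $G$, and suppose $V(G)\setminus\{v\}$ does not consist of exactly two vertices of degree 3. Then for every partition of $V(G)\setminus\{v\}$ into nonempty sets $X$ and $Y$ there are at least two edges between $X$ and $Y$.
\end{lemma}

\begin{proof}
If there are $a$ such edges then $d(X)+d(Y)=2a+4$. Each of $d(X)$ and $d(Y)$ is at least 3, and by hypothesis one of them is at least 4. Hence $a\geq 2$.
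\end{proof}

Given $G$ and a 4-edge-connected set $T$, let $\widehat{G}$ be obtained by replacing each terminal of degree $p$ with a complete graph on $p+2$ vertices, and attaching the $p$ old edges to distinct vertices of it. We call these complete graphs the \textbf{cliques} of $\widehat G$. Each has at least six vertices, so it stays connected when any three edges are deleted.

\begin{proposition}\label{prop AB}
Statements {\upshape (A)} and {\upshape (B)} are equivalent.
\end{proposition}

\begin{proof}
Assume (B) and let $L(H)$ be 4-connected. Let $T$ be the set of vertices of degree at least 4 in $H$. Every edge of $H$ whose degree in $L(H)$ is at least 5 has an end in $T$. If $T$ is empty there is nothing to prove, and if $|T|=1$ then the edges at this vertex form a complete subgraph of $L(H)$. Suppose $|T|\geq2$. A cut of at most three edges with a vertex of $T$ on each side would leave an edge inside each side, and so it would disconnect $L(H)$. Hence $T$ is 4-edge-connected, and (A) follows by applying Lemma~\ref{lem line} to a $T$-trail.

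Conversely, suppose (B) is false. Take $G$ from Proposition~\ref{prop normal}, with $T$ its set of vertices of degree 4. Two vertices of degree 3 cannot be joined by parallel edges, so $\widehat G$ is simple. Deleting at most three edges of $\widehat G$ leaves the cliques connected. Since $G$ is normal, it therefore leaves a connected graph apart from at most one isolated vertex. So $L(\widehat G)$ is 4-connected. The edges of the cliques have degree at least 8 in $L(\widehat G)$. By Lemma~\ref{lem line} a cycle through all of them would give a closed trail of $\widehat G$ meeting every clique, and this would contract to a $T$-trail of $G$. Thus (A) is false.
\end{proof}

\section{A recursive family}
This section shows that a single counterexample to (B) forces the shortness exponent below 1. Repeated substitution is the standard way to bound shortness exponents, see \cite{GW, BS}. Cubic graphs without long cycles are also derived from a hypothetical counterexample in \cite{CCOVY}.

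Let $v$ and $v'$ be vertices of degree 4 in disjoint graphs $G$ and $G'$. To \textbf{glue} the graphs at $v$ and $v'$, delete these two vertices and join the four loose edges of $G-v$ to the four loose edges of $G'-v'$ by any bijection.

\begin{lemma}\label{lem glue}
If $(G,v)$ and $(G',v')$ both satisfy the hypotheses of Lemma~\ref{lem two}, then the glued graph is normal.
\end{lemma}

\begin{proof}
No degree changes. A cut which splits both $G-v$ and $G'-v'$ has at least two edges in each of them, by Lemma~\ref{lem two}. A cut which does not split $G'-v'$ is a cut of $G$, with $G'-v'$ in the place of $v$. So it has at least four edges unless one side is a single vertex of degree 3. The remaining case is symmetric.
\end{proof}

\begin{proposition}\label{prop EB}
Statement {\upshape (E)} implies statement {\upshape (B)}.
\end{proposition}

\begin{proof}
Suppose (B) is false and take $G$ from Proposition~\ref{prop normal}. Let its vertices of degree 4 be $r,t_1,\dots,t_m$, where $m\geq2$, and let $e=|E(G)|$.

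We define graphs $G_j$, each with exactly one vertex of degree 4, called its root. Let $G_0=W_4$. To get $G_{j+1}$, glue a copy of $G_j$, at its root, to each of the vertices $t_1,\dots,t_m$ of $G$. The root of $G_{j+1}$ is $r$. Let $\Gamma_j$ be obtained by gluing $W_4$ to the root of $G_j$. By Lemma~\ref{lem glue} all these graphs are normal. So $\Gamma_j$ is a cyclically 4-edge-connected cubic graph, and it has at least $m^j$ vertices.

Let $a_j$ be the largest number of edges in a closed trail of $G_j$ containing the root, and let $b_j$ be the largest number of edges in any closed trail of $G_j$. Consider a closed trail $F$ of $G_{j+1}$ which does not lie inside one copy. If $F$ meets a copy, then contracting everything outside that copy takes $F$ to a closed trail of $G_j$ containing the root. So $F$ has at most $a_j$ edges inside each copy, and it has at most $e$ other edges. Contracting every copy instead takes $F$ to a closed trail of $G$. If $F$ contains $r$ then this closed trail misses some $t_i$, and so $F$ misses a whole copy. Therefore
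\[a_{j+1}\leq e+(m-1)a_j,\qquad b_{j+1}\leq\max\{b_j,\ e+ma_j\},\]
with $a_0,b_0\leq 8$.

Put $\mu=m-\frac12$ and $K=\max\{8,2e\}$. By induction $a_j\leq K\mu^j$ and $b_j\leq 2K\mu^j$. A cycle of $\Gamma_j$ contracts to a closed trail of $G_j$ with the loss of at most four edges, so $c(\Gamma_j)\leq 2K\mu^j+4$. The shortness exponent is thus at most $\log\mu/\log m<1$.
\end{proof}

\section{Long cycles}
Here we prove that (B) implies (C). It is tempting to contract the $k$ given cycles and make them the terminals. However, a closed trail which passes three times through a contracted cycle need not come from a single cycle of the original graph. Instead, we delete edges until many cuts of size 4 appear, and take sides of such cuts as the terminals.

In a cubic graph $d(X)\equiv|X|\pmod 2$. We will also use the standard inequalities
\begin{equation}\label{eq sub}
\begin{split}
d(X\cap Y)+d(X\cup Y)&\leq d(X)+d(Y),\\
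d(X\setminus Y)+d(Y\setminus X)&\leq d(X)+d(Y).
\end{split}
\end{equation}

\begin{definition}
Let $H$ be a cyclically 4-edge-connected cubic graph. A set $X\subseteq V(H)$ is a \textbf{fragment} if $d(X)\leq4$ and both sides have at least three vertices. An edge is \textbf{tight} if it has exactly one end in some fragment.
\end{definition}

A fragment has $d(X)=4$, so by parity both sides have an even number of vertices, and hence at least four. The next lemma uses the operation of edge removal studied by Andersen, Fleischner and Jackson \cite{AFJ}.

\begin{lemma}\label{lem tight}
Let $G$ be a cyclically 4-edge-connected cubic graph with $k\geq2$ vertex-disjoint cycles. Then $G$ contains a subdivision of a cyclically 4-edge-connected cubic graph with at least $3k/2$ tight edges.
\end{lemma}

\begin{proof}
Among the cyclically 4-edge-connected cubic graphs which have $k$ disjoint cycles and a subdivision in $G$, let $H$ have the fewest vertices. Fix $k$ disjoint cycles in $H$. Since $H$ has at least four vertices it is simple, and so it has at least $3k$ vertices. Each vertex is incident with an edge on none of the fixed cycles, so there are at least $3k/2$ such edges. We claim that every such edge $uv$ is tight.

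Delete $uv$ and suppress $u$ and $v$. As $H$ is simple this creates no loop, and the result $H'$ is a smaller cubic graph with $k$ disjoint cycles. By minimality $H'$ has a cut $X'$ of size at most 3 with at least two vertices on each side. Put each of $u$ and $v$ on the side of one of its neighbours in $H-uv$. This extends $X'$ to a cut $X$ which has the same size in $H-uv$. Its size in $H$ is at least 4. Hence the size of $X'$ is exactly 3, $d(X)=4$, and $uv$ is in the cut. By parity both sides of $X'$ have at least three vertices, so $X$ is a fragment.
\end{proof}

\begin{proposition}\label{prop thirty}
Assume {\upshape (B)}. If a cyclically 4-edge-connected cubic graph $H$ has $N\geq1$ tight edges, then $c(H)\geq N/30$.
\end{proposition}

\begin{proof}
Choose a family $\mathcal A$ of pairwise disjoint fragments with as many members as possible, and subject to this with the smallest union. The complement of a fragment is a fragment, so $|\mathcal A|\geq2$. Every fragment meets a member of $\mathcal A$, and no fragment is a proper subset of a member.

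Let $A\in\mathcal A$. Contracting the complement of $A$ gives a normal graph, so $H[A]$ is 2-edge-connected by Lemma~\ref{lem two}. Its degrees are at most 3, so it is 2-connected, and the four edges leaving $A$ have distinct ends in $A$.

\medskip

\noindent\textbf{Step 1.} \emph{Some cycle $Z$ of $H$ has at least two vertices in every member of $\mathcal A$.}

Contract each member to a vertex. The new vertices form a 4-edge-connected set, so by (B) they lie on a closed trail. We undo the contractions one at a time. If the trail has two edges at the vertex for $A$, join their ends by a path in $H[A]$. If it has four, then an Euler tour breaks at this vertex into two closed trails. Let the first have its ends at $x_1,x_2\in A$ and the second at $x_3,x_4\in A$. By Menger's theorem $H[A]$ has two disjoint paths from $\{x_1,x_2\}$ to $\{x_3,x_4\}$, and these join the two pieces into one closed trail. At the end we have a closed trail of $H$ with at least two vertices in each member. It is a cycle because $H$ is cubic.

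\medskip

Let $\ell$ be the length of $Z$ and let $U=V(H)\setminus V(Z)$.

\medskip

\noindent\textbf{Step 2.} \emph{If $S\subseteq U$ is a fragment and $A\in\mathcal A$ meets $S$, then $|A\cap S|=2$, $d(S\setminus A)\leq4$, and at least two edges of $H[A]$ join $S$ to $Z$.}

By Step 1, applied to $A$ and to another member, both $A\setminus S$ and the complement of $A\cup S$ contain at least two vertices of $Z$. So $d(A\setminus S)\geq4$ and $d(A\cup S)\geq4$. By \eqref{eq sub} we get $d(S\setminus A)\leq4$ and $d(A\cap S)\leq4$. The proper subset $A\cap S$ of $A$ is not a fragment, so $|A\cap S|\leq2$.

It follows that $|S\setminus A|\geq2$, so $d(S\setminus A)\geq4$, and \eqref{eq sub} gives $d(A\setminus S)\leq4$. The set $A\setminus S$ is not a fragment either, so it has exactly two vertices, both on $Z$. Since $|A|\geq4$ we have $|A\cap S|=2$. The last assertion holds because $H[A]$ is 2-edge-connected.

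\medskip

\noindent\textbf{Step 3.} \emph{If $S\subseteq U$ and $d(S)\leq4$, then $|S|\leq6$.}

Otherwise $S$ is a fragment with at least eight vertices. By Step 2 each member of $\mathcal A$ which meets $S$ contains two of the four edges leaving $S$, so at most two members meet $S$. Remove them from $S$ one after the other. By Step 2 each removal takes away two vertices and leaves a fragment. We end with a fragment which meets no member of $\mathcal A$, and this is impossible.

\medskip

\noindent\textbf{Step 4.} \emph{Every tight edge of $H$ with both ends in $U$ lies in a cut of $H[U]$ with at most two edges.}

Let the edge leave the fragment $X$. It is enough to find two edges leaving $X$ which have an end on $Z$. If $Z$ has vertices on both sides then two edges of $Z$ will do. If not, one side is a fragment contained in $U$. It meets a member of $\mathcal A$, and Step 2 gives the two edges.

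\medskip

\noindent\textbf{Step 5.} \emph{At most $28\ell$ edges lie in cuts of $H[U]$ with at most two edges.}

We use the familiar cactus structure of small cuts. Call two vertices of $U$ equivalent if no cut of $H[U]$ with at most two edges separates them. Let $Q$ be obtained from $H[U]$ by contracting every equivalence class. The edges to be counted are exactly the edges of $Q$. Any two vertices of $Q$ are separated by a cut with at most two edges, so each block of $Q$ which has an edge is a single edge or a cycle, possibly of length 2. Such a block on $s$ vertices has at most $2(s-1)$ edges, and therefore $|E(Q)|\leq2|V(Q)|$.

Call a vertex of $Q$ \emph{marked} if its class has a neighbour on $Z$. At most $\ell$ vertices are marked. If $S$ is a union of unmarked classes, then all edges of $H$ leaving $S$ are edges of $Q$.

Let $\Phi$ be the forest whose nodes are the vertices of $Q$ and the blocks of $Q$ which have an edge, each block being adjacent to its vertices. A node of degree at most 1 in $\Phi$ is a vertex of degree at most 2 in $Q$. It is marked, because $H$ is 3-edge-connected. So $\Phi$ has at most $\ell$ leaves, and hence at most $\ell$ nodes of degree 3 or more. Delete these nodes of large degree and all the marked vertices, at most $2\ell$ nodes in all. Every remaining node has degree 2 in $\Phi$, so what is left is a collection of paths. They correspond to edges of a forest on the deleted nodes, so there are at most $2\ell$ of them.

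Let $q_1,\dots,q_s$ be the vertices of $Q$ along one of these paths, in order. Each lies in exactly two blocks, and the block between $q_i$ and $q_{i+1}$ has no further vertex. A vertex has at most two edges in any one block, so at most four edges of $Q$ leave $\{q_1,\dots,q_s\}$. These vertices are unmarked, so Step 3 gives $s\leq6$. Hence $|V(Q)|\leq2\ell+6\cdot2\ell=14\ell$ and $|E(Q)|\leq28\ell$.

\medskip

At most $2\ell$ edges of $H$ have an end on $Z$. Together with Steps 4 and 5 this gives $N\leq30\ell$.
\end{proof}

We need one classical fact. There is a constant $c_2>0$ such that every cubic graph on $n$ vertices has at least $c_2n/\log n$ vertex-disjoint cycles. This is due to Erd\H{o}s and P\'osa \cite{EP}; see also \cite[Lemma 2.3.1]{Di}.

\begin{proof}[Proof of Theorem~\ref{thm main}]
Proposition~\ref{prop AB} shows that (A) and (B) are equivalent. Assume (B). Statement (C) is trivial for $k=1$. For $k\geq2$, Lemma~\ref{lem tight} and Proposition~\ref{prop thirty} give a cycle of length at least $\frac1{30}\cdot\frac{3k}{2}=\frac{k}{20}$, since subdividing a graph does not shorten its cycles. So (B) implies (C). The bound of Erd\H{o}s and P\'osa shows that (C) implies (D), and (D) clearly implies (E). Finally, (E) implies (B) by Proposition~\ref{prop EB}.
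\end{proof}

\section{Minimum degree five}
It remains to prove Theorem~\ref{thm five}. Its hypothesis applies to $L(\widehat G)$ when no two non-terminals are adjacent, so we must get rid of the edges between non-terminals. We do this by prescribing the trail at one terminal, which lets us cut the graph along cuts of size 4. This scheme of induction is due to Lau \cite{Lau}, who used it to pack Steiner trees.

\begin{definition}
Let $T$ be 4-edge-connected in $G$ and let $r\in T$ have degree 4. Then $r$ is \textbf{flexible} if the following hold for every labelling $e_1,e_2,e_3,e_4$ of the edges at $r$.
\begin{enumerate}
\item Some $T$-trail contains $e_1$ and $e_2$ but neither $e_3$ nor $e_4$.
\item If $r$ is split into a vertex $r'$ incident with $e_1,e_2$ and a vertex $r''$ incident with $e_3,e_4$, then some closed trail of the new graph contains $r'$, $r''$ and $T\setminus\{r\}$.
\end{enumerate}
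\end{definition}

For the rest of this section we assume that every 4-connected line graph of minimum degree at least 5 is 2-hamiltonian. We treat the case with no adjacent non-terminals first.

\begin{lemma}\label{lem base}
Let $T$ be 4-edge-connected in $G$, and suppose every edge has an end in $T$. Then every terminal $r$ of degree 4 is flexible.
\end{lemma}

\begin{proof}
The graph $\widehat G$ is simple. Every edge outside the cliques has an end of degree at least 6, so $L(\widehat G)$ has minimum degree at least 5. After the deletion of at most three edges of $\widehat G$ all the cliques still lie in one component, and every remaining edge has an end in a clique. So $L(\widehat G)$ is 4-connected, and by assumption $L(\widehat G-e_3-e_4)$ is hamiltonian. Lemma~\ref{lem line} gives a closed trail of $\widehat G-e_3-e_4$ meeting every clique. It contracts to a $T$-trail which avoids $e_3$ and $e_4$, and which must therefore use $e_1$ and $e_2$. This proves property (1).

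For property (2), split $r$ and join $r'$ to $r''$ by two new parallel edges. We check that $T^+=(T\setminus\{r\})\cup\{r',r''\}$ is 4-edge-connected. Only the cuts which separate $r'$ from $r''$ are in question. By symmetry we may suppose that the side containing $r''$ also contains a vertex of $T\setminus\{r\}$. Moving $r''$ to the other side gives a cut of $G$ which separates terminals. At least two of its edges are different from $e_3$ and $e_4$, and so they belong to the original cut, as do the two new edges.

Every edge of the new graph has an end in $T^+$, so property (1) holds at $r'$. It gives a $T^+$-trail which avoids the two new edges, as required.
\end{proof}

\begin{proposition}\label{prop flexible}
Let $T$ be 4-edge-connected in $G$. Then every terminal $r$ of degree 4 is flexible.
\end{proposition}

\begin{proof}
We use induction on $|V(G)|+|E(G)|$. By Lemma~\ref{lem base} we may suppose that some edge $f$ has no end in $T$. If $T$ is 4-edge-connected in $G-f$ we are done by induction. Otherwise $f$ lies in a cut $X$ with $d(X)=4$ and with terminals on both sides. Each side contains a terminal and an end of $f$, so contracting either side gives a smaller graph. In it we treat the contracted vertex as a terminal, of degree 4, and the terminals again form a 4-edge-connected set. Choose the notation so that $r\notin X$.

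Let $x$ be the contracted vertex of $G_1=G/X$, and let $y$ be the contracted vertex of $G_2=G/(V(G)\setminus X)$. By induction $r$ is flexible in $G_1$ and $y$ is flexible in $G_2$. Fix a labelling at $r$ and one of the two properties. Let $F$ be a closed trail witnessing it for $G_1$, where in the case of property (2) we regard $r$ as split throughout. The trail $F$ contains $x$, and there are two cases.

\medskip

\noindent\textbf{Case 1.} $F$ has two edges at $x$. By property (1) for $y$, some closed trail through all the terminals of $G_2$ uses exactly the same two edges at $y$. Open an Euler tour of it at $y$, and insert the result in an Euler tour of $F$ at $x$.

\medskip

\noindent\textbf{Case 2.} $F$ has four edges at $x$. An Euler tour of $F$ breaks at $x$ into two closed trails $F'$ and $F''$. Label the edges of the cut so that $F'$ uses $f_1,f_2$ and $F''$ uses $f_3,f_4$. Split $y$ accordingly into $y'$ and $y''$. By property (2) for $y$, some closed trail contains $y'$, $y''$ and $T\cap X$. In an Euler tour of it, replace the passage through $y'$ by $F'$ and the passage through $y''$ by $F''$.

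\medskip

In both cases we obtain one closed trail which contains $T\cap X$, and which has the same edges as $F$ outside $G[X]$. It witnesses the chosen property in $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm five}]
If (B) were false, Proposition~\ref{prop normal} would give a counterexample with a terminal of degree 4. This terminal is flexible by Proposition~\ref{prop flexible}, so there is a $T$-trail, a contradiction. Hence (B) holds, and the other statements follow from Theorem~\ref{thm main}.
\end{proof}

\section{Conclusion}
The exponent form of Bondy's conjecture is exactly the part of Thomassen's conjecture which concerns vertices of degree at least 5. In particular, one finite graph with a 4-edge-connected set on no closed trail would disprove Bondy's conjecture by a polynomial factor. In the other direction, Theorem~\ref{thm five} shows that cycles of length $\Omega(n/\log n)$ would follow from a statement about graphs in which no two vertices of degree 3 are adjacent. These are the graphs which can be encoded by the hypergraphs of \cite{KV}.

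Two gaps remain. The first is the factor $\log n$. It enters only because we count one unit of length for each edge of the graph in Lemma~\ref{lem tight}, although such an edge may stand for a long path. The second is the passage from (A) to Thomassen's conjecture. A vertex of degree 4 in a line graph may come from an edge between two vertices of degree 3. Contracting that edge gives a terminal of degree 4, but a trail which visits this terminal twice can be expanded in only one way, and it may then fall into two pieces. A fragment always offers a second way, and this is what makes Step 1 of Proposition~\ref{prop thirty} work. We do not know whether either gap can be closed.

\begin{thebibliography}{99}
\bibitem{AFJ} L.~D. Andersen, H. Fleischner and B. Jackson, Removable edges in cyclically 4-edge-connected cubic graphs, \emph{Graphs Combin.} 4 (1988), 1--21.
\bibitem{BS} J.~A. Bondy and M. Simonovits, Longest cycles in 3-connected 3-regular graphs, \emph{Canad. J. Math.} 32 (1980), 987--992.
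\bibitem{BRV} H.~J. Broersma, Z. Ryj\'a\v{c}ek and P. Vr\'ana, How many conjectures can you stand? A survey, \emph{Graphs Combin.} 28 (2012), 57--75.
\bibitem{CCOVY} R. \v{C}ada, S. Chiba, K. Ozeki, P. Vr\'ana and K. Yoshimoto, A relationship between Thomassen's conjecture and Bondy's conjecture, \emph{SIAM J. Discrete Math.} 29 (2015), 26--35.
\bibitem{Di} R. Diestel, \emph{Graph Theory}, 5th ed., Springer, 2017.
\bibitem{EP} P. Erd\H{o}s and L. P\'osa, On independent circuits contained in a graph, \emph{Canad. J. Math.} 17 (1965), 347--352.
\bibitem{FJ} H. Fleischner and B. Jackson, A note concerning some conjectures on cyclically 4-edge connected 3-regular graphs, \emph{Ann. Discrete Math.} 41 (1989), 171--177.
\bibitem{GW} B. Gr\"unbaum and H. Walther, Shortness exponents of families of graphs, \emph{J. Combin. Theory Ser. A} 14 (1973), 364--385.
\bibitem{HNW} F. Harary and C.~St.~J.~A. Nash-Williams, On eulerian and hamiltonian graphs and line graphs, \emph{Canad. Math. Bull.} 8 (1965), 701--709.
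\bibitem{Ja} F. Jaeger, A note on sub-Eulerian graphs, \emph{J. Graph Theory} 3 (1979), 91--93.
\bibitem{KV} T. Kaiser and P. Vr\'ana, Hamilton cycles in 5-connected line graphs, \emph{European J. Combin.} 33 (2012), 924--947.
\bibitem{Lau} L.~C. Lau, An approximate max-Steiner-tree-packing min-Steiner-cut theorem, \emph{Combinatorica} 27 (2007), 71--90.
\bibitem{LYZ} Q. Liu, X. Yu and Z. Zhang, Circumference of 3-connected cubic graphs, \emph{J. Combin. Theory Ser. B} 128 (2018), 134--159.
\bibitem{Ry} Z. Ryj\'a\v{c}ek, On a closure concept in claw-free graphs, \emph{J. Combin. Theory Ser. B} 70 (1997), 217--224.
\bibitem{Th} C. Thomassen, Reflections on graph theory, \emph{J. Graph Theory} 10 (1986), 309--324.
\bibitem{XK} L. Xiong and R. Ku\v{z}el, A note on the shortness coefficient and the hamiltonicity of 4-connected line graphs, \emph{Graphs Combin.} 21 (2005), 137--144.
\end{thebibliography}

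\end{document}
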